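\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rk}{Remark}
\newtheorem{rks}[rk]{Remarks}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\sVec}{\operatorname{sVec}}
\newcommand{\FP}{\operatorname{FPdim}}
\numberwithin{equation}{section}

\begin{document}
\title[Numerical motives modulo $p$]{The Tannakian problem for numerical motives modulo $p$}
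\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction} Let $k$ be a field, and let $\sM(k,K)$ be the category of pure motives
over $k$ modulo numerical equivalence, with coefficients in a field $K$. Grothendieck's motivic
Galois theory requires this category to be Tannakian after a change of signs in its symmetry.
When $K$ has characteristic $0$, Jannsen proved that it is abelian semi-simple \cite{jannsen},
and Deligne's theorem \cite{del02} then provides a fibre functor to super vector spaces. Whether
the signs can be removed is the numerical form of the sign conjecture, which is open in general.

The definition makes sense for $K=\F_p$: one divides the Chow groups by the cycles all of whose
intersection numbers are multiples of $p$. The resulting category has a geometric meaning, as
Vishik identified it, over a flexible field, with his category of isotropic Chow motives
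\cite{vishik1,vishik2}. It is natural to ask whether it has a fibre functor, that is, whether
numerical equivalence modulo $p$ is the homological equivalence of \emph{some} cohomology
theory, classical or not.

We answer this question in Theorem \ref{t1}, for every field $k$ and every prime $p$, including
$p=\car k$: \emph{such a functor exists if and only if $p\le 3$.} For $p\le 3$ the signs can
also be removed, and one gets a motivic Galois group unconditionally. For $p\ge 5$ super vector
spaces must be replaced by the Verlinde category $\Ver_p$, and no smaller subcategory of
$\Ver_p$ will do. This is so even over finite fields, where numerical motives with rational
coefficients are Tannakian up to signs. If $k$ is algebraically closed and $p\ge 5$, there is
not even a ring homomorphism from $K_0(\sM(k,\F_p))$ to $\Q$.

The positive half follows quickly from deep results of Coulembier, Etingof and Ostrik
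\cite{ceo} and from theorems of Masuoka and Nagata. For the negative half we construct a motive
of rank two whose exterior powers stop in degree $p-2$. The top one is invertible and behaves
like a second determinant. The mechanism is that by which Gelfand--Kazhdan \cite{gk} and
Georgiev--Mathieu \cite{gm} obtained $\Ver_p$ from representations of $SL_2$; objects with
finitely many nonzero symmetric and exterior powers are studied abstractly in \cite{cen}. The
closest earlier observation on motives that we know of is Vishik's: modulo $2$, the motive
$h^1$ of an elliptic curve without complex multiplication is numerically zero (see
\cite{vishik1}).

This behaviour is not confined to special examples. By Corollary \ref{c1}, it occurs for every
complex abelian variety of dimension $g$ which is not of CM type, as soon as $p\ge 2g+2$. For
the powers of an elliptic curve without complex multiplication, the rank of the intersection
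form modulo $p$ is given by a Verlinde formula (Proposition \ref{p4}). We prove nothing new
about the sign conjecture with rational coefficients.

\section{The top exterior power} Let $p$ be an odd prime and let $\sC$ be a $\Z_{(p)}$-linear
pseudo-abelian symmetric monoidal category. For $n<p$ the group ring
$\Z_{(p)}[\mathfrak{S}_n]$ is a product of matrix algebras over $\Z_{(p)}$. Hence the Schur
functors $S_\mu$ of degree $<p$, in particular $S^n$ and $\Lambda^n$, are defined on $\sC$ and
obey Pieri's rule in total degree $<p$.

\begin{defn}\label{d1} An object $M\in\sC$ is \emph{of rank two} if $D=S^2(M)$ is invertible
and, in case $p\ge 5$, $S^3(M)=0$.
\end{defn}

The model is $h^1$ of an elliptic curve. In characteristic $0$, $D^{-1}$ is the determinant of
$M$ in the sense of \cite{kahn}.

\begin{lemma}\label{l1} If $M$ is of rank two and $1\le i\le p-2$, then
\[M\otimes \Lambda^i(M)\simeq \Lambda^{i+1}(M)\oplus \bigl(D\otimes\Lambda^{i-1}(M)\bigr).\]
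\end{lemma}

\begin{proof} This is clear for $i=1$. For $i\ge 2$, Pieri's rule gives
\begin{align*}
M\otimes \Lambda^i(M)&\simeq \Lambda^{i+1}(M)\oplus S_{(2,1^{i-1})}(M),\\
D\otimes \Lambda^{i-1}(M)&\simeq S_{(2,1^{i-1})}(M)\oplus S_{(3,1^{i-2})}(M).
\end{align*}
The last term is a direct summand of $S^3(M)\otimes\Lambda^{i-2}(M)=0$.
\end{proof}

\begin{prop}\label{p1} Suppose that $\sC$ is abelian semi-simple, with objects of finite
length. Let $M\in\sC$ be of rank two and such that $\Lambda^{p-1}(M)=0$.\\
a) For $0\le i\le p-2$ we have
\[\Lambda^i(M)\otimes\Lambda^{p-2}(M)\simeq D^{\otimes i}\otimes\Lambda^{p-2-i}(M).\]
In particular, $\Lambda^{p-2}(M)$ is invertible.\\
b) If $p\ge 5$, there is no ring homomorphism $K_0(\sC)\to\Q$.
\end{prop}

\begin{proof} Put $\lambda_i=[\Lambda^i(M)]$ and $d=[D]$. By Lemma \ref{l1},
\begin{equation}\label{eq1}
\lambda_{i+1}=\lambda_1\lambda_i-d\lambda_{i-1}\quad (1\le i\le p-2),\qquad \lambda_{p-1}=0.
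\end{equation}

a) By semi-simplicity it is enough to show that $\lambda_i\lambda_{p-2}=d^i\lambda_{p-2-i}$.
This is trivial for $i=0$ and follows from \eqref{eq1} for $i=1$. If it holds for $i-1$ and
$i$, with $1\le i\le p-3$, then
\[\lambda_{i+1}\lambda_{p-2}=d^i(\lambda_1\lambda_{p-2-i}-\lambda_{p-1-i})
=d^{i+1}\lambda_{p-3-i}.\]
For $i=p-2$ we find that the square of $\Lambda^{p-2}(M)$ is invertible.

b) Let $\chi$ be such a homomorphism. Choose $x,y\in\C$ with $x+y=\chi(\lambda_1)$ and
$xy=\chi(d)$; they are nonzero since $d$ is a unit. By \eqref{eq1},
$\chi(\lambda_i)=\sum_{j=0}^i x^jy^{i-j}$ for $i\le p-1$. Taking $i=p-1$, we see that
$\zeta=x/y$ is a primitive $p$-th root of unity. But
$2+\zeta+\zeta^{-1}=\chi(\lambda_1)^2/\chi(d)$ is rational, which forces $p\le 3$.
\end{proof}

\begin{rk} Part a) is the functional equation
\[\lambda_{p-2}P(T)=(dT)^{p-2}P\bigl((dT)^{-1}\bigr)\]
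for $P(T)=\sum_{i=0}^{p-2}\lambda_iT^i$. In characteristic $0$ a duality of this shape holds
for the exterior powers of an \emph{even} object \cite{kahn}. Here $M$ is modelled on an odd
object, of dimension $-2$, and behaves at the same time like an even object of dimension $p-2$.
\end{rk}

\section{The fibre functor} From now on $k$ is any field, $p$ is any prime and $K$ is a field
of characteristic $p$. Tensor functors are linear and symmetric. For $X$ smooth projective over
$k$, we write $N(X,K)$ for the quotient of $CH^*(X)\otimes K$ by the kernel of the intersection
pairing. These groups define the rigid pseudo-abelian tensor category $\sM(k,K)$, with
Lefschetz motive $\L$. We have $N(X,K)=N(X,\F_p)\otimes K$. By construction, the form
$\tr(fg)$ is nondegenerate on the endomorphism ring of any object.

\begin{lemma}\label{l2} Any endomorphism $f$ in $\sM(k,K)$ satisfies $\tr(f^p)=\tr(f)^p$.
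\end{lemma}

\begin{proof} We may assume that $f\in\End(h(X))$. Cyclic rotation acts freely on the words
which occur in $(f+g)^p-f^p-g^p$, so this element has trace $0$. Both sides of the formula are
therefore additive and $p$-linear in $f$, and we may suppose that $f$ is the reduction of an
integral correspondence $\tilde f$.

By the Lefschetz formula in $l$-adic cohomology ($l\ne\car k$), the integers
$t_n=\tr(\tilde f^n)$, $n\ge 1$, have the form $\sum m_i\alpha_i^n$, where the $\alpha_i$ are
distinct and nonzero and the $m_i$ are nonzero integers. The series $\sum t_nT^n\in\Z[[T]]$ is
rational with poles $\alpha_i^{-1}$, so the $\alpha_i$ are algebraic integers by Fatou's lemma.
Hence $t_p\equiv t_1^p \pmod p$.
\end{proof}

The next proposition is proved by Jannsen's method; compare \cite{vishik2}.

\begin{prop}\label{p2} The category $\sM(k,K)$ is abelian semi-simple, with
finite-dimensional $\Hom$ groups. For any object $M$, the length of $M^{\otimes m}$ grows at
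most exponentially with $m$.
\end{prop}

\begin{proof} The group of integral cycles on $X$ modulo numerical equivalence is free, of rank
at most the total Betti number $b(X)$ \cite[3.5]{kleiman}. It spans $N(X,K)$, so
$\dim N(X,K)\le b(X)$. If $f$ lies in the radical of $\End(M)$, then $fg$ is nilpotent for
every $g$. Thus $\tr(fg)=0$ by Lemma \ref{l2}, and $f=0$. All endomorphism rings are therefore
semi-simple, and the first claim follows from \cite[Lemma 2]{jannsen}. If $M$ is a summand of a
twist of $h(X)$, the length of $M^{\otimes m}$ is at most
$\dim\End(M^{\otimes m})\le b(X)^{2m}$.
\end{proof}

Suppose that $K$ is algebraically closed. We recall some facts from \cite{ostrik} and
\cite{ek}. Consider finite-dimensional $K$-vector spaces with an endomorphism $\nu$ such that
$\nu^p=0$, acting on tensor products as a derivation. The \emph{Verlinde category} $\Ver_p$ is
the quotient of this category by the morphisms $f$ such that $\tr(fg)=0$ for all $g$. It is
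semi-simple, and its simple objects are the Jordan blocks $L_1=\1,L_2,\dots,L_{p-1}$. The rule
\[\FP(L_i)=\frac{\sin(i\pi/p)}{\sin(\pi/p)}\]
defines a ring homomorphism $K_0(\Ver_p)\to\mathbf{R}$.

The invertible objects are $L_1$ and $L_{p-1}$. They generate the category $\sVec$ of super
vector spaces, by which we mean ordinary vector spaces if $p=2$. Thus $\Ver_p=\sVec$ if and
only if $p\le 3$. For $p\ge 5$, the only proper tensor subcategory of $\Ver_p$ which contains
$L_{p-1}$ is $\sVec$ \cite[\S 3]{ostrik}.

By \cite[Th. 1.1]{ceo}, a rigid semi-simple tensor category over $K$ with $\End(\1)=K$, in
which the lengths of tensor powers grow at most exponentially, has a tensor functor to
$\Ver_p$, unique up to isomorphism. So Proposition \ref{p2} yields a functor
\[\omega:\sM(k,K)\to\Ver_p.\]
We have to determine its image.

\section{The case of abelian varieties}\label{s3} If $\car k\ne p$, let $O$ be the ring of
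integers of a finite extension of $\Q_p$, and let $H(X)$ be the \'etale cohomology
$H^*(X_{\bar k},O)$ modulo torsion. If $\car k=p$, let $O=\Z_p$ and let $H(X)$ be the
crystalline cohomology of $X_{\bar k}$ over $W=W(\bar k)$, modulo torsion. In both cases cycle
classes lie in $H(X)$ (see \cite{gros} for the second), so correspondences act on these
lattices. We take $O=\Z_p$ until \S\ref{s5}.

Let $\sA(k)$ be the category of motives whose morphisms are the $O$-linear combinations of
correspondences, modulo those with class zero. Then $H$ is a faithful tensor functor from
$\sA(k)$ to graded free modules. A combination with class zero has all its intersection numbers
equal to $0$. Hence, if $\kappa$ is the residue field of $O$, reduction defines a full tensor
functor
\[\sA(k)\to\sM(k,\kappa),\qquad M\mapsto\bar M.\]

\begin{lemma}\label{l3} Let $M\in\sA(k)$.\\
a) If $H(M)$ has rank $1$, then $M$ is invertible.\\
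b) If $p$ is odd and $H(M)$ has rank $2$ and lies in degree $1$, then $M$ and $\bar M$ are of
rank two in the sense of Definition \ref{d1}.\\
c) If the trace of every endomorphism of $M$ lies in the maximal ideal of $O$, then $\bar M=0$.
\end{lemma}

\begin{proof} In a), the two composites of $\1\to M\otimes M^*$ and $M\otimes M^*\to\1$ are
$\pm1$, since this is true after applying $H$. In b), $H(S^n(M))$ is the usual $n$-th exterior
power of $H(M)$ for $n<p$, and we use a). Part c) follows from fullness.
\end{proof}

In the situation of b), $H(\Lambda^{p-1}(M))$ is the usual symmetric power $\Sym^{p-1}H(M)$,
which has rank $p$.

\begin{prop}\label{p3} a) Let $\car k=0$, let $E/k$ be an elliptic curve such that
$\End(E_{\bar k})=\Z$, and let $M=h^1(E)$. Then $\Lambda^{p-1}(\bar M)=0$.\\
b) Let $\car k=l>0$ and $p\ge 5$. There are a finite separable extension $k'/k$ of degree prime
to $p$ and a motive $M\in\sA(k')$ such that $H(M)$ has rank $2$ and lies in degree $1$, and
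$\Lambda^{p-1}(\bar M)=0$.
\end{prop}

\begin{proof} a) The curve $E$ and any finite set of cycles on its powers descend to a subfield
of $\C$. The Hodge group of $E$ is $SL_2$, which acts absolutely irreducibly on
$\Sym^{p-1}H^1(E,\Q)$. So an endomorphism of $\Lambda^{p-1}(M)$ acts by a scalar, which lies in
$\Z_p$ because it preserves a lattice. This lattice has rank $p$, and Lemma \ref{l3} c) applies.

b) For an abelian variety $A$ over a finite field $\F_q$ of characteristic $l$, we write
$\varphi$ for its Frobenius endomorphism and put $T(A)=\varprojlim A[p^n](\bar\F_q)$.

1. We first find $A/\F_q$, with $\dim A\le 2$ and $[\F_q:\F_l]$ prime to $p$, such that $T(A)$
has rank $2$ and the ratio of the eigenvalues $\alpha,\beta$ of $\varphi$ on $T(A)$ is not a
root of unity.

If $l\ne p$, take an ordinary elliptic curve over $\F_l$. Let $l=p$. Each of the $4p-4$
integers $t$ prime to $p$ with $|t|<2p$ is the trace of Frobenius of an ordinary elliptic curve
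over $\F_{p^2}$ \cite[Th. 4.1]{waterhouse}. A given imaginary quadratic field accounts for at
most $6$ of these traces, since Frobenius generates the square of one of the two primes above
$p$. So there are two such curves $E,E'$ with different fields of complex multiplication. Take
$A=E\times E'$. Then $\alpha$ and $\beta$ are the unit roots of $E$ and $E'$. For $n\ge 1$ the
numbers $\alpha^n$ and $\beta^n$ generate different quadratic fields, hence are different.

2. Replace $q$ by $q^{p^2-1}$. Then $\varphi$ is unipotent on $T(A)/p$. Choose
$v\in T(A)\otimes\Q$ which is not an eigenvector of $\varphi$, and scale it so that the lattice
$T'=\Z_p[\varphi]v$ contains $T(A)$. The group $T'/T(A)$ is a finite Galois-stable subgroup of
$A(\bar\F_q)$. Replacing $A$ by its quotient by the corresponding \'etale subgroup scheme, we
get $T(A)=T'$. As $T'/p$ is a cyclic $\F_p[\varphi]$-module, $\varphi$ now acts on it by a
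unipotent Jordan block of size $2$. We put $k'=k\F_q$.

3. Let $a$ be a primitive root modulo $p$. Multiplication by $a$ acts on $H^i(A)$ by $a^i$.
Since $p\ge 5$, the integer $a-a^i$ is prime to $p$ for $i=0,2,3,4$. The projector onto
$H^1(A)$ is therefore a polynomial in $[a]^*$ with coefficients in $\Z_{(p)}$, and it defines
$h^1(A)\in\sA(k')$. Let $M$ be the summand of $h^1(A)$ cut out by the largest factor of the
finite $\Z_p$-algebra $\Z_p[\varphi]$ in which $\varphi$ is invertible.

If $l\ne p$, then $M=h^1(A)$ and $H(M)=\Hom(T',\Z_p)$. If $l=p$, then $H(M)$ is the unit-root
part of $H^1(A)$, which is $\Hom(T',W)$ by Dieudonn\'e theory. In both cases $\varphi$ acts on
$H(M)$ with eigenvalues $\alpha,\beta$, and on $H(M)/p$ by a unipotent Jordan block of size $2$.

4. Let $f$ be an endomorphism of $\Lambda^{p-1}(M)$, acting on $V=\Sym^{p-1}H(M)$. Over
$\bar k$, any cycle on a power of $A$ is algebraically equivalent to a cycle defined over a
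finite field. Hence $f$ commutes with $\varphi^m$ for some $m\ge 1$. The $p$ eigenvalues
$(\alpha^i\beta^{p-1-i})^m$ of $\varphi^m$ on $V$ are distinct, so its commutant is
commutative, and $f$ commutes with $\varphi$ itself.

The action of $\varphi$ on $V/p$ is that of $x\mapsto x+1$ on polynomials of degree $\le p-1$.
This is a single Jordan block, because $(p-1)!\not\equiv 0\pmod p$. Thus $f$ acts on $V/p$ as a
polynomial in $\varphi$. It has one eigenvalue, of multiplicity $p$, so $\tr(f)\in p\Z_p$. We
conclude again by Lemma \ref{l3} c).
\end{proof}

\begin{lemma}\label{l4} Let $p$ be odd and $K$ be algebraically closed. There is a separable
extension $k'/k$ of degree $\le 2$ such that $\sM(k',K)$ contains an invertible object of
dimension $-1$.
\end{lemma}

\begin{proof} If $\car k\ne 2$, the curve $E:y^2=x^3-x$ has an endomorphism $u$ with $u^2=-1$
over $k'=k(\sqrt{-1})$. If $\car k=2$, the Frobenius endomorphism $u$ of $E:y^2+y=x^3$ over
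$\F_2$ satisfies $u^2=-2$, and we take $k'=k$. In $\sM(k',K)$, the motive $h^1(E)$ has
dimension $-2$ and $u$ has trace $0$ on it. So the two eigenobjects $P,Q$ of $u$ have dimension
$-1$. Now $P\otimes Q$ is a nonzero summand of $S^2(h^1(E))$, which is invertible by Lemma
\ref{l3} b), hence simple. Therefore $P\otimes Q$ is invertible, and so is $P$.
\end{proof}

\section{The main theorem}

\begin{defn} A \emph{realisation} of $\sM(k,\F_p)$ is a tensor functor to the category of super
vector spaces over some field of characteristic $p$.
\end{defn}

A realisation preserves traces, so it is faithful. It may be viewed as a $\Z/2$-graded Weil
cohomology theory whose homological equivalence on $CH^*/p$ is numerical equivalence.

\begin{thm}\label{t1} Let $k$ be a field, $p$ a prime and $K$ an algebraically closed field of
characteristic $p$.\\
a) Every simple object of $\Ver_p$ is a direct summand of $\omega(M)$ for some
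$M\in\sM(k,K)$.\\
b) The category $\sM(k,\F_p)$ has a realisation if and only if $p\le 3$.\\
c) If $p\le 3$, then $\sM(k,K)$ is the category of representations of an affine $K$-group
scheme $G$, with the symmetry modified by the sign rule attached to a central element
$\varepsilon$ of square $1$ (and $\varepsilon=1$ if $p=2$). The identity component of $G$ is of
multiplicative type, and $\pi_0(G)$ is profinite of order prime to $p$.\\
d) If $p\ge 5$ and $k$ is algebraically closed or of characteristic $0$, there is no ring
homomorphism $K_0(\sM(k,\F_p))\to\Q$. In particular $\sM(k,\F_p)$ has no additive monoidal
functor to vector spaces, symmetric or not.
\end{thm}

\begin{proof} a) We may assume that $p$ is odd. Let $k'/k$ be a finite separable extension of
degree prime to $p$, and let $\pi:X_{k'}\to X$ be the projection. The formula
\[\deg_k(x\cdot\pi_*y)=[k':k]\deg_{k'}(\pi^*x\cdot y)\]
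shows that base change defines a tensor functor $\sM(k,K)\to\sM(k',K)$. It commutes with
$\omega$, by the uniqueness of the latter. Any $k'$-variety $Y$ is open and closed in
$Y\otimes_kk'$, so every motive over $k'$ is a summand of one which comes from $k$. We may
therefore replace $k$ by $k'$.

The summands of the objects $\omega(M)$ form a tensor subcategory $\sC$ of $\Ver_p$. By Lemma
\ref{l4} it contains $L_{p-1}$, which settles the case $p=3$. Let $p\ge 5$. By Proposition
\ref{p3} and Lemma \ref{l3} b), $\sC$ contains an object to which Proposition \ref{p1} applies.
(In characteristic $0$, use an elliptic curve over $\Q$ without complex multiplication.) So
$K_0(\sC)$ has no homomorphism to $\Q$. Hence $\sC\ne\sVec$, and $\sC=\Ver_p$.

b) If $p\le 3$, the functor $\omega$ gives a realisation. Conversely, suppose that there is a
realisation, and take for $K$ an algebraic closure of its field of coefficients. Since
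$N(X,K)=N(X,\F_p)\otimes K$, it extends to a tensor functor $\sM(k,K)\to\sVec\subseteq\Ver_p$.
This functor is isomorphic to $\omega$, so $\sVec=\Ver_p$ by a).

c) If $p=2$, then $\omega$ is a fibre functor in the usual sense and defines $G$. If $p=3$, it
identifies $\sM(k,K)$ with the category of those representations of an affine supergroup scheme
$G$ on which a certain element $\varepsilon\in G(K)$ acts by the parity automorphism. Here
$\varepsilon^2=1$, and conjugation by $\varepsilon$ is the parity automorphism of $G$
\cite[8.17, 8.19]{del90}. Any representation of $G$ is the sum of one of these and of the
parity shift of another, hence is semi-simple. Masuoka proved that a linearly reductive
algebraic affine supergroup scheme in characteristic $>2$ is an ordinary group scheme
\cite{masuoka}. Applying this to the algebraic quotients of $G$, we see that $G$ is an ordinary
group scheme and that $\varepsilon$ is central.

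In both cases $G$ is linearly reductive. Its structure is then given by Nagata's theorem
\cite[IV, \S 3, 3.6]{dg}, applied to its algebraic quotients.

d) Here Proposition \ref{p3} needs no extension of $k$, and we apply Proposition \ref{p1} b) to
$\sM(k,\F_p)$. An additive monoidal functor to vector spaces takes finite-dimensional values,
by rigidity, and dimension would then define a ring homomorphism to $\Z$.
\end{proof}

\begin{rks} a) For $p=3$, the element $\varepsilon$ splits every motive into an even and an odd
part. Thus the numerical sign conjecture is true modulo $3$. We do not claim that this
$\Z/2$-grading comes from a $\Z$-grading.\\
b) Let $p$ be odd and let $M=h^1(E)$ be as in Proposition \ref{p3} a). The class of the
diagonal and the cup-product give morphisms $\L\to S^2(M)\to\L$ with composite $\pm2$, so
$D\simeq\L$. By Proposition \ref{p1} a), the motive
$\Lambda^{p-2}(\bar M)\otimes\L^{-(p-3)/2}$ is a square root of $\L$ in $\sM(k,\F_p)$. With
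rational coefficients, in contrast, there is no invertible motive of odd weight over a field of
characteristic $0$ \cite{kahn}.
\end{rks}

\section{The growth of tensor powers}\label{s5} We now show that motives with realisations are
the exception. Let $K$ be algebraically closed of characteristic $p$. We view the reduction
$\bar M$ of a motive $M\in\sA(k)$ in $\sM(k,K)$, by means of an embedding $\kappa\subset K$.

\begin{thm}\label{t2} Let $M\in\sA(\C)$ be cut out by a correspondence with coefficients in
$\Z_{(p)}$. Assume that its Betti realisation lies in a single degree and has rank $n\le p-2$.
If $\omega(\bar M)\in\sVec$, then the Hodge group of $M$ is commutative.
\end{thm}

\begin{proof} We may suppose that $n\ge 1$. Let $e_m=\dim_K\End(\bar M^{\otimes m})$. We
bound $e_m$ from both sides.

1. Suppose that the degree is even. Then $\Lambda^{n+1}(M)=0$, so $U=\omega(\bar M)$ is purely
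even of dimension $\le n$. This dimension is congruent to $n$ modulo $p$, hence equals $n$. If
the degree is odd, we see in the same way, using $S^{n+1}$, that $U$ is purely odd of dimension
$n$.

In both cases $e_m$ is at least the dimension of the image of $K[\mathfrak{S}_m]$ in
$\End((K^n)^{\otimes m})$. By \cite[Th. 4.1 and 4.2]{dcp} this dimension is the same as in
characteristic $0$. It is therefore $\sum f_\mu^2$, where $\mu$ runs through the partitions of
$m$ with at most $n$ rows and $f_\mu$ is the degree of the corresponding character. Now
$n^m=\sum f_\mu\dim S_\mu(\Q^n)$, and $\sum\dim S_\mu(\Q^n)$ is bounded by a polynomial in $m$.
Hence
\begin{equation}\label{eq2}
\liminf e_m^{1/2m}\ge n.
\end{equation}

2. Suppose that the Hodge group is not commutative. It is connected and reductive, so after
enlarging $O$ its Lie algebra contains a nonzero nilpotent element $\nu$ defined over $O[1/p]$.
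We scale $\nu$ so that it preserves $H(M)$ and is nonzero on $H(M)\otimes_OK$. As $n<p$, we
have $\nu^p=0$, so the pair $(H(M)\otimes_OK,\nu)$ defines an object $Y\in\Ver_p$. One of its
Jordan blocks has size $\ge 2$, whence $\FP(Y)<n$.

Endomorphisms of $M^{\otimes m}$ commute with $\nu$. We get two algebra homomorphisms
\[\End(\bar M^{\otimes m})\xleftarrow{\ r\ }\End(M^{\otimes m})\otimes_OK
\xrightarrow{\ s\ }\End(Y^{\otimes m}),\]
where $r$ is onto and $\tr r(f)=\pm\tr s(f)$. If $s(f)=0$, then $\tr(r(f)r(g))=0$ for all $g$,
and so $r(f)=0$. Since the length of an object of $\Ver_p$ is at most its $\FP$, we obtain
\[e_m\le\dim\End(Y^{\otimes m})\le\FP(Y)^{2m}.\]
This contradicts \eqref{eq2}.
\end{proof}

\begin{cor}\label{c1} Let $A$ be a complex abelian variety of dimension $g$, and let
$p\ge 2g+2$.\\
a) If $A$ is not of CM type, then $\omega(h^1(A))\notin\sVec$.\\
b) If $A$ is of CM type then, for all but finitely many $p$, the motive $h^1(A)$ is a sum of
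$2g$ invertible objects of $\sM(\C,K)$, and $\omega(h^1(A))\in\sVec$.
\end{cor}

\begin{proof} As in the proof of Proposition \ref{p3}, the projector defining $h^1(A)$ is a
polynomial in $[a]^*$ over $\Z_{(p)}$. An abelian variety is of CM type exactly when its Hodge
group is commutative, so a) follows from Theorem \ref{t2}. In b), $\End(A)$ contains a reduced
commutative subring $R$ of rank $2g$, and $H^1(A,\Q)$ is free of rank $1$ over $R\otimes\Q$. If
$p$ does not divide the discriminant of $R$, then $R\otimes O\simeq O^{2g}$ for a suitable $O$.
The resulting summands of $h^1(A)$ are invertible by Lemma \ref{l3} a).
\end{proof}

For elliptic curves the growth can be computed exactly.

\begin{prop}\label{p4} Let $E$ be as in Proposition \ref{p3} a). For every prime $p$ and every
$n\ge 0$,
\[\dim N(E^n,\F_p)=\frac{2}{p}\sum_{j=1}^{p-1}\sin^2\frac{j\pi}{p}
\left(2+2\cos\frac{j\pi}{p}\right)^n.\]
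\end{prop}

\begin{proof} Let $M=h^1(E)$ and $w_m=\sum_r\dim\Hom(\L^r,\bar M^{\otimes m})$. Since
$h(E)=\1\oplus M\oplus\L$, the left hand side is $\sum_m\binom{n}{m}2^{n-m}w_m$.

For $1\le i\le p-2$ there is no nonzero Hodge class in $\Sym^iH^1(E)$, so
$\Hom(\L^r,\Lambda^i(\bar M))=0$. By Lemma \ref{l1}, the isomorphism $D\simeq\L$ and
Proposition \ref{p3} a), $w_m$ is thus the number of walks of length $m$ from $0$ to $0$ on the
path with vertices $0,1,\dots,p-2$. This also holds for $p=2$, when $\bar M=0$. The adjacency
matrix of the path has eigenvalues $2\cos(j\pi/p)$, $1\le j\le p-1$, with orthonormal
eigenvectors $\bigl(\sqrt{2/p}\,\sin((i+1)j\pi/p)\bigr)_{0\le i\le p-2}$. Therefore
\[w_m=\frac{2}{p}\sum_{j=1}^{p-1}\sin^2\frac{j\pi}{p}\left(2\cos\frac{j\pi}{p}\right)^m,\]
and the binomial formula finishes the proof.
\end{proof}

\begin{rk} With rational coefficients, the $n$-th root of the corresponding rank tends to
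$4=b(E)$. Modulo $p$ the limit is $2+2\cos(\pi/p)$. This is $2$ for $p=2$, $3$ for $p=3$ and
$(5+\sqrt5)/2$ for $p=5$. It is an integer precisely for the primes at which Theorem \ref{t1}
provides a realisation.
\end{rk}

\end{document}
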